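# Sharp Tail Conditions for Discrete Time Harness Processes

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine when the height fluctuations of the one-dimensional harness process converge, as a process, to the solution of the Edwards–Wilkinson equation. Suppose the initial profile obeys an invariance principle and a first moment bound. Then convergence holds if and only if the noise satisfies $x^6\,\mathbb P(|\xi|>x)\to0$. Zhai's thesis assumed twelve moments. Second moments suffice for the finite-dimensional distributions, and the weights need only have finite variance. We also find the limit law of the maximal height at the threshold and, for flat initial data, the exact tail condition for each Hölder norm. For finitely supported weights we classify the invariant measures that grow subexponentially in probability, assuming neither integrability nor shift invariance. This growth condition is sharp.

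## Notation and Symbols

- $C,c$ are positive constants that may change between lines.
- $\xi$ denotes a generic noise variable.
- $\mathbf P,\mathbf E$ act on the random walk only. $\mathbb P,\mathbb E$ act on everything else.
- $\nabla f(x)=f(x)-f(x-1)$ is the space difference and $Df(t)=f(t+1)-f(t)$ the time difference.
- $\varphi_v$ is the centered Gaussian density with variance $v$.

# Chapter 1. Introduction

A growth model in $1+1$ dimensions with linear macroscopic flux is expected to lie in the Edwards–Wilkinson (EW) class. At time $n$ its height should fluctuate on the scale $n^{1/4}$ and converge, after rescaling, to a solution of
$$Z_t=vZ_{xx}+\sigma\dot W .$$
We ask exactly which microscopic laws produce this limit for Hammersley's harness process [H].

Zhai [Z] and Seppäläinen and Zhai [SZ] proved the EW limit for finitely supported weights and three classes of stationary initial increments. In [Z], finite-dimensional convergence requires four moments of the noise. Process-level convergence requires twelve moments of the noise, at least twelve moments of the initial increments, and a faster mixing rate. Joseph [J] treated long-range weights and multiplicative noise. He proved one-point convergence under $2+\varepsilon$ moments and gave sufficient conditions for tightness. Sufficient conditions for locally uniform convergence of nonlinear growth models appear in [AC] and [LLWZ]. To our knowledge, no necessary and sufficient condition was known for the harness process.

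Our main result, Theorem 2.3, shows that the condition is $x^6\mathbb P(|\xi|>x)\to0$. The observation window contains about $n^{3/2}$ noise variables, and none of them may reach the size $n^{1/4}$. The same count lies behind the six-moment threshold for directed polymers, conjectured in [AKQ] and proved in [DZ]. Our Hölder version is a space-time analogue of a theorem of Račkauskas and Suquet [RS] on random walks.

For invariant measures, uniqueness was proved in [Z] among ergodic measures with finite mean. In [SZ] it was proved in all dimensions, without shift invariance, for measures whose first moments about a harmonic function are $o(|x|^{1/2})$. In one dimension, Theorem 2.1 replaces these hypotheses by subexponential growth in probability.

That proof adapts to the heat equation an upper bound of Buhovsky, Logunov, Malinnikova and Sodin [BLMS] for planar harmonic functions. It also counts oscillations of an approximating polynomial, as Bou-Rabee [B] does to show that stationary harmonic functions are constant. An extension to constant-coefficient equations reported in [B] would also yield our shift-invariant Corollary 2.2. Without shift invariance we need estimates at a prescribed site, whereas the argument of [B] controls most sites of a box.

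Chapter 2 describes the model and states the results. Chapter 3 contains the proofs. Appendix A collects random walk estimates, and Appendix B proves a Remez-type inequality for the discrete heat equation.

# Chapter 2. The harness process and the main results

## 2.1 The model

Throughout, $w$ is a probability vector on $\mathbb Z$ such that
$$w\text{ has span }1,\text{ mean }\mu_1\text{ and variance }\sigma_1^2\in(0,\infty).\tag{2.1}$$
Put $b=-\mu_1$ and $Pf(x)=\sum_kw(k)f(x+k)$. Let $\{\xi_t(x)\}_{t,x\in\mathbb Z}$ be i.i.d., and let $h_0$ be independent of $\{\xi_t\}_{t\ge1}$. The harness process is
$$h_{t+1}=Ph_t+\xi_{t+1}.\tag{2.2}$$

Let $X_k$ be the random walk from $0$ with step law $w$, and let $p^k(x)=\mathbf P(X_k=x)$. Iterating (2.2) gives the dual representation of [FN, Z]:
$$h_t(y)=\mathbf E\,h_0(y+X_t)+G_t(y),\qquad G_t(y)=\sum_{k=0}^{t-1}\sum_xp^k(x-y)\,\xi_{t-k}(x).\tag{2.3}$$
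The increment process $\eta_t=\nabla h_t$ is therefore a sum of two independent terms,
$$\eta_t=P^t\eta_0+\nabla G_t.\tag{2.4}$$
These sums are finite in Section 2.2. Under the assumptions of Section 2.3 they converge absolutely almost surely.

## 2.2 Invariant measures

The results of this section are proved in Section 3.1. Let $\mathcal I$ be the set of invariant probability measures of $\eta_t$ on $\mathbb R^{\mathbb Z}$. Following [Z], put
$$\Delta(y)=\sum_{k=0}^\infty\sum_x\big[p^k(x-y)-p^k(x-y+1)\big]\,\xi_{-k}(x).\tag{2.5}$$
When the series converges, let $\pi_c$ be the law of $c+\Delta$.

**Theorem 2.1.** *Assume that $w$ has finite support.*

*(a) $\mathcal I$ is nonempty if and only if $\mathbb E|\xi|^{3/2}<\infty$. In that case (2.5) converges almost surely, $\pi_0\in\mathcal I$, and the following two statements hold.*

*(b) A measure $\nu$ belongs to $\mathcal I$ and satisfies*
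$$\lim_{|x|\to\infty}\nu\{|\eta(x)|>e^{\varepsilon|x|}\}=0\tag{2.6}$$
*for every $\varepsilon>0$ if and only if it is the law of $\{\Delta(x)+A+A'x\}_{x\in\mathbb Z}$. Here $(A,A')$ is a random vector independent of $\Delta$, and $A'=0$ unless $\mu_1=0$.*

*(c) For each fixed $\varepsilon>0$, some $\nu\in\mathcal I$ satisfies (2.6) and is not the law of $\Delta+u$ for any random $u$ with $Pu=u$.*

The exponent $3/2$ goes back to Toom [T], who studied convergence from a flat profile with symmetric noise. Part (a) includes the borderline case.

**Corollary 2.2.** *Assume that $w$ has finite support and $\mathbb E|\xi|^{3/2}<\infty$. The shift-invariant members of $\mathcal I$ are the mixtures of the $\pi_c$. The ergodic ones are the $\pi_c$ themselves.*

## 2.3 Limits for height fluctuations

The results of this section are proved in Section 3.2. The support of $w$ may now be infinite. We assume
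$$\mathbb E\xi=0,\qquad\sigma_\xi^2=\mathbb E\xi^2<\infty.\tag{2.7}$$
For some constant $\mu_0$, the centered profile $\psi(x)=h_0(x)-\mu_0x$ is assumed to satisfy
$$\psi(0)=0,\qquad\mathbb E|\psi(x)-\psi(y)|\le C|x-y|^{1/2}.\tag{2.8}$$
The bound holds whenever $\eta_0$ is stationary with mean $\mu_0$ and summable covariances. Define
$$\bar h_n(t,r)=n^{-1/4}\big\{h_{\lfloor nt\rfloor}(y_n(t,r))-\mu_0r\sqrt n\big\},\qquad B_n(r)=n^{-1/4}\psi(\lfloor r\sqrt n\rfloor),$$
where $y_n(t,r)=\lfloor ntb\rfloor+\lfloor r\sqrt n\rfloor$.

Fix $\varsigma\ge0$. Let $W$ be space-time white noise and $B$ an independent two-sided Brownian motion. The limit is the continuous process $Z=F+S$, where
$$F(t,r)=\sigma_\xi\iint_{[0,t]\times\mathbb R}\varphi_{\sigma_1^2(t-s)}(r-x)\,W(ds,dx),\qquad S(t,r)=\varsigma\int\varphi_{\sigma_1^2t}(r-x)B(x)\,dx.$$
It solves $Z_t=\frac12\sigma_1^2Z_{rr}+\sigma_\xi\dot W$ with $Z(0,\cdot)=\varsigma B$. Its covariance is the one given in [Z]. (The stochastic integral there carries $\sigma_\xi/\sigma_1$, but $\sigma_\xi$ is the coefficient that matches that covariance.)

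Let $Q=[0,T]\times[-R,R]$ and $\rho((t,r),(s,q))=|t-s|^{1/2}+|r-q|$. For $0\le\gamma<1/2$ put
$$\omega_\gamma(f,\delta)=\sup\Big\{\frac{|f(z)-f(z')|}{\rho(z,z')^\gamma}:\ z,z'\in Q,\ 0<\rho(z,z')\le\delta\Big\}.$$
We call a sequence of processes $Y_n$ *$\gamma$-equicontinuous* if, for every $Q$ and $\varepsilon>0$,
$$\lim_{\delta\to0}\limsup_{n\to\infty}\mathbb P\{\omega_\gamma(Y_n,\delta)>\varepsilon\}=0 .$$

*Process-level convergence* means weak convergence in the supremum norm on every $Q$, or on every compact interval for $B_n$. For a continuous limit it is equivalent to finite-dimensional convergence together with $0$-equicontinuity [VW, Section 1.5]. For such a limit it also agrees with the Skorohod convergence used in [Z].

**Theorem 2.3.** *Assume (2.7) and (2.8).*

*(a) The finite-dimensional distributions of $\bar h_n$ converge to those of $Z$ if and only if those of $B_n$ converge to those of $\varsigma B$.*

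*(b) $\bar h_n\Rightarrow Z$ at process level if and only if $B_n\Rightarrow\varsigma B$ at process level and*
$$\lim_{x\to\infty}x^6\,\mathbb P(|\xi|>x)=0.\tag{2.9}$$

Thus six moments suffice, while finiteness of all lower moments does not. Remark 3.6 shows that (2.8) cannot simply be deleted.

**Corollary 2.4.** *Assume (2.7) and $h_0(0)=0$. Let $\eta_0$ be stationary with mean $\mu_0$, and suppose one of the following holds.*

*(a) $\eta_0$ is i.i.d. with finite variance.*

*(b) $\eta_0$ has law $\pi_{\mu_0}$.*

*(c) The strong mixing coefficients $\alpha(j)$ of $\eta_0$ satisfy $\sum_{j\ge0}\int_0^{\alpha(j)}q_\eta(u)^2du<\infty$, where $q_\eta(u)=\inf\{x\ge0:\mathbb P(|\eta_0(0)-\mu_0|>x)\le u\}$.*

*Then $\varsigma^2=\lim n^{-1}\operatorname{Var}h_0(n)$ exists, and the finite-dimensional distributions of $\bar h_n$ converge to those of $Z$. Process-level convergence holds if and only if (2.9) holds.*

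By Hölder's inequality, (c) follows from $\mathbb E|\eta_0(0)|^{2+\delta}<\infty$ and $\sum(j+1)^{2/\delta}\alpha(j)<\infty$; see [Z, Section 3.3]. So the hypotheses on $\eta_0$ that [Z] uses for finite-dimensional convergence already suffice at process level.

At the threshold, single noise values survive in the limit as spikes on top of $Z$.

**Theorem 2.5.** *Assume (2.7), (2.8) and $B_n\Rightarrow\varsigma B$ at process level. Suppose that $x^6\mathbb P(|\xi|>x)$ is bounded and $x^6\mathbb P(\xi>x)\to c_+>0$. Then*
$$\sup_Q\bar h_n\Rightarrow\max\Big\{\sup_QZ,\ \sup_i\big(Z(z_i)+a_i\big)\Big\},$$
*where $\{(z_i,a_i)\}$ is a Poisson process on $Q\times(0,\infty)$ with intensity $6c_+a^{-7}dz\,da$, independent of $Z$.*

For $0<\gamma<1/2$, let $\mathcal C^\gamma(Q)$ be the space of functions with $\omega_\gamma(f,0+)=0$, normed by $\|f\|_\infty+\omega_\gamma(f,\infty)$. Let $\hat h_n$ be the bilinear interpolation of $\bar h_n$ from the grid $n^{-1}\mathbb Z^+\times n^{-1/2}\mathbb Z$.

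**Theorem 2.6.** *Assume (2.7), $h_0\equiv0$, $\varsigma=0$ and $0<\gamma<1/2$. Then $\hat h_n\Rightarrow Z$ in $\mathcal C^\gamma(Q)$ for every $Q$ if and only if*
$$\lim_{x\to\infty}x^{6/(1-2\gamma)}\,\mathbb P(|\xi|>x)=0.\tag{2.10}$$

# Chapter 3. Proofs

We write $\phi(\theta)=\sum_xw(x)e^{i\theta x}$ and $\tilde\phi(\theta)=e^{-i\mu_1\theta}\phi(\theta)$.

## 3.1 Proofs for the invariant measures

### 3.1.1 Existence

*Proof of Theorem 2.1(a).* Let $a$ run over the numbers $\nabla p^k(x)$, $k\ge0$, $x\in\mathbb Z$. Up to sign, these are the coefficients in (2.5).

Suppose $\mathbb E|\xi|^{3/2}<\infty$. For each $k$ the coefficients sum to zero, so we may center $\xi$. By Lemma A.1(iii), for $s\ge0$,
$$\sum_a\min(s|a|,s^2a^2)\le s\sum_{k<s}\|\nabla p^k\|_1+s^2\sum_{k\ge s}\|\nabla p^k\|_2^2\le C(1+s^{3/2}).$$
Hence $\sum_a\mathbb E\min(|a\xi|,|a\xi|^2)<\infty$. Split each term of (2.5) according to whether its absolute value exceeds $1$, and center both parts. The large parts are summable in $L^1$ and the small parts have summable variances. So (2.5) converges almost surely and in $L^1$.

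The sequence $P\Delta+\nabla\xi_1$ is (2.5) with the noise shifted by one time step. Thus $\pi_0\in\mathcal I$. It has mean zero, and it is ergodic as a factor of an i.i.d. field.

Conversely, let $\nu\in\mathcal I$, and let $\phi_\xi$ be the characteristic function of $\xi$. Letting $t\to\infty$ in (2.4) gives
$$|\mathbb E^\nu e^{is\eta(0)}|\le\prod_a|\phi_\xi(sa)|.$$
The left side is at least $1/2$ on some interval $[0,s_0]$. On that interval $\sum_a(1-|\phi_\xi(sa)|^2)\le\log4$. Averaging over $s$ yields
$$\mathbb E\sum_a\min\big(1,a^2(\xi-\xi')^2\big)<\infty,$$
where $\xi'$ is an independent copy of $\xi$. For $v\ge1$, Lemma A.1(iii) gives
$$\sum_a\min(1,a^2v^2)\ge v^2\sum_{k\ge Cv}\|\nabla p^k\|_2^2\ge cv^{3/2}.$$
So $\mathbb E|\xi-\xi'|^{3/2}<\infty$, and therefore $\mathbb E|\xi|^{3/2}<\infty$. ∎

### 3.1.2 Classification

*Proof of Theorem 2.1(b).* The affine functions in the statement are fixed by $P$. So the stated laws are invariant, and they clearly satisfy (2.6).

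Conversely, let $\eta_0\sim\nu\in\mathcal I$ satisfy (2.6) for all $\varepsilon$, and put $u_t=P^t\eta_0=\eta_t-\nabla G_t$. The stationary sequence $\nabla G_t$ is distributed as a partial sum of (2.5), so $\nabla G_t\Rightarrow\Delta$. Since $\eta_t\sim\nu$, the family $\{u_t\}$ is tight in $\mathbb R^{\mathbb Z}$, and
$$\lim_{|x|\to\infty}\sup_t\mathbb P\{|u_t(x)|>e^{\varepsilon|x|}\}=0\qquad\text{for all }\varepsilon>0.\tag{3.1}$$

*Step 1: a bound at every site.* We claim that for all $R,\delta>0$,
$$\lim_{N\to\infty}\mathbb P\Big\{\max_{N\le t\le2N,\ |x|\le RN}|u_t(x)|>e^{\delta N}\Big\}=0.\tag{3.2}$$
Count the points of $[0,3N]\times[-(R+1)N,(R+1)N]$ at which $|u|>e^{\delta N/2}$. By (3.1) and tightness, their expected number is $o(N^2)$.

Take $C_0$ from Proposition B.2. Put $n=\lfloor\delta'N\rfloor$, where $\delta'>0$ satisfies $C_0\delta'\le1$ and $C_0^{\delta'}\le e^{\delta/2}$. With probability tending to one, the count is at most $n^2/C_0$. On that event the proposition applies at every point in (3.2), and the claim follows.

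*Step 2: $u$ is nearly constant in time.* Fix integers $J\ge K\ge1$, put $N=Jm$, and let $m\to\infty$. The kernel of $(P-1)^mP^N$ is supported in $[-CN,CN]$. By (A.1), its Fourier transform is bounded by
$$\sup_\theta\,(C|\theta|)^me^{-cN\theta^2}\le(C_1/J)^{m/2},$$
where $C_1$ depends only on $w$. So its $\ell^1$ norm is at most $CN(C_1/J)^{m/2}$.

Fix $x$ and put $f(s)=u_{2N+s}(x)$ for $0\le s\le Km$. Then $D^mf(s)=(P-1)^mP^Nu_{N+s}(x)$. By (3.2) with $\delta=1/J$, with probability tending to one,
$$|D^mf|\le CNe^m(C_1/J)^{m/2}.$$
Choose $J$ so that $e^2K(C_1/J)^{1/2}\le1/4$. Since $\binom{Km}m\le(eK)^m$, Lemma B.1(i) gives, for large $m$, a polynomial $g$ of degree less than $m$ with $|f-g|\le2^{-m}$. The total variation of $\arctan g$ is at most $\pi m$. Therefore
$$\frac1{Km}\sum_{s=0}^{Km-1}|\arctan f(s+1)-\arctan f(s)|\le\frac\pi K+2^{1-m}.$$

Define a bounded continuous function on $\mathbb R^{\mathbb Z}$ by
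$$\Lambda(u)=\sum_x2^{-|x|}\,|\arctan Pu(x)-\arctan u(x)|.$$
Taking expectations and summing over $x$ gives $\liminf_t\mathbb E\Lambda(u_t)\le3\pi/K$. Since $K$ is arbitrary, this lower limit is zero.

*Step 3: identification.* Choose $t_i\to\infty$ such that $\mathbb E\Lambda(u_{t_i})\to0$ and $u_{t_i}$ converges weakly to some $u$. Then $Pu=u$ almost surely. By (2.4), $\nu$ is the law of $\Delta+u$ with independent summands. By (3.1), $u$ satisfies (2.6) for all $\varepsilon$.

Let $\Phi(z)=\sum_kw(k)z^k$. Every solution of $Pu=u$ is a combination of the functions $x^jz^x$, where $z\ne0$ is a root of $\Phi(z)=1$ and $j$ is less than its multiplicity.

Suppose a root with $|z|\ne1$ occurs in $u$. A polynomial of bounded degree in the shift then maps $u$ to $z^x$. Hence $\max_{|y-x|\le C}|u(y)|\ge c|z|^x$ for all $x$, with a random $c>0$. By (2.6) with $\varepsilon<|\log|z||$, this event has probability zero.

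By (A.1), the only root on the unit circle is $z=1$. It is simple if $\mu_1\ne0$ and double if $\mu_1=0$. Thus $u(x)=A+A'x$, as claimed. ∎

*Proof of Theorem 2.1(c).* By the open mapping theorem there is $z$ with $|\log|z||<\varepsilon$, $|\Phi(z)|=1$ and $\Phi(z)\ne1$. By (A.1), $|z|\ne1$. Let $\Theta$ be uniform on $[0,2\pi]$ and independent of the noise, and put $v(x)=\operatorname{Re}(e^{i\Theta}z^x)$.

Then $Pv$ and $v$ have the same law. So the law $\nu$ of $\Delta+v$ is invariant, and it satisfies (2.6) for this $\varepsilon$. Under $\nu$ the family $\{(P-1)\eta(x)\}_x$ is not tight. It would be tight if $\eta=\Delta+u$ with $Pu=u$. ∎

*Proof of Corollary 2.2.* A shift-invariant measure satisfies (2.6) for all $\varepsilon$, and tightness of its marginals forces $A'=0$. By the ergodic theorem, $A$ is the spatial average of $\eta$. So $A$ is constant if $\nu$ is ergodic. ∎

## 3.2 Proofs of the distributional limits

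Put $U_n(t,r)=n^{-1/2}(y_n(t,r)+X_{\lfloor nt\rfloor})$. Since $\mathbf EU_n=r+O(n^{-1/2})$, formula (2.3) gives the decomposition of [Z]:
$$\bar h_n=\bar F_n+\bar S_n+O(n^{-1/4}),\qquad\bar F_n=n^{-1/4}G_{\lfloor nt\rfloor}(y_n),\qquad\bar S_n=\mathbf E\,B_n(U_n).\tag{3.3}$$
The error is uniform, and $\bar F_n$ and $\bar S_n$ are independent.

### 3.2.1 Convergence of finite-dimensional distributions

For independent copies $\xi_i$ of $\xi$,
$$\sup_i|a_{n,i}|\to0\ \text{ and }\ \sum_ia_{n,i}^2\to v\quad\text{imply}\quad\sum_ia_{n,i}\xi_i\Rightarrow\mathcal N(0,v\sigma_\xi^2).\tag{3.4}$$
Indeed, the Lindeberg sum is at most $\big(\sum_ia_{n,i}^2\big)\,\mathbb E[\xi^2;\,|\xi|\sup_i|a_{n,i}|>\varepsilon]$, which tends to zero.

**Lemma 3.1.** *Under (2.7), the finite-dimensional distributions of $\bar F_n$ converge to those of $F$.*

*Proof.* The coefficients of the noise in $\bar F_n$ are at most $n^{-1/4}$. By (3.4) it suffices to compute covariances. For $s\le t$ put $l=\lfloor ns\rfloor$, $m=\lfloor nt\rfloor-l$ and
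$$d_n=y_n(t,r)-y_n(s,q)+m\mu_1=(r-q)\sqrt n+O(1).$$
By Parseval's identity,
$$\mathbb E[\bar F_n(t,r)\bar F_n(s,q)]=\frac{\sigma_\xi^2}{2\pi\sqrt n}\int_{-\pi}^\pi e^{i\theta d_n}\tilde\phi(\theta)^m\sum_{k<l}|\phi(\theta)|^{2k}\,d\theta.$$
Substitute $\theta=\zeta/\sqrt n$. By (A.1), the resulting integrand is dominated by $C\min(1,\zeta^{-2})$. The limit is
$$\frac{\sigma_\xi^2}{2\pi}\int_{\mathbb R}\int_0^se^{i\zeta(r-q)-\sigma_1^2\zeta^2(t-s+2v)/2}\,dv\,d\zeta=\sigma_\xi^2\int_0^s\varphi_{\sigma_1^2(t-s+2v)}(r-q)\,dv,$$
which is the covariance of $F$. ∎

**Lemma 3.2.** *Assume (2.8). If $B_n\to\varsigma B$ in finite-dimensional distributions, then $\bar S_n\to S$ in the same sense.*

*Proof.* At time zero, $\bar S_n(0,r)=B_n(r)$. For $t>0$, $U_n(t,r)$ has bounded second moments and converges weakly to $U\sim\mathcal N(r,\sigma_1^2t)$. Moreover $S(t,r)=\varsigma\,\mathbf EB(U)$.

Let $g_M(x)=M^{-1}\lfloor Mx\rfloor\mathbf 1\{|x|\le M\}$, so that $|x-g_M(x)|\le(1+x^2)/M$. By (2.8) and Jensen's inequality,
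$$\mathbb E\big|\bar S_n(t,r)-\mathbf EB_n(g_M(U_n))\big|\le C(M^{-1}+n^{-1/2})^{1/2}.$$
Likewise $\mathbb E|S(t,r)-\varsigma\mathbf EB(g_M(U))|\le CM^{-1/2}$.

For fixed $M$, $\mathbf EB_n(g_M(U_n))$ is a combination of the values of $B_n$ at finitely many fixed points, with convergent deterministic coefficients. So it converges weakly to $\varsigma\mathbf EB(g_M(U))$. This holds jointly for finitely many $(t,r)$, together with the values at time zero. Now let $M\to\infty$. ∎

*Proof of Theorem 2.3(a).* Sufficiency follows from (3.3) and the two lemmas. For necessity take $t=0$. ∎

### 3.2.2 Process-level tightness

For $0\le\gamma<1/2$ put
$$\kappa=\frac6{1-2\gamma},\qquad\beta=\frac{1-2\gamma}4,\qquad\text{so that }\ \beta\kappa=\frac32.$$
Let $H(k,x)=G_k(x+\lfloor kb\rfloor)$ and $W_n=\{(k,x)\in\mathbb Z^2:0\le k\le Tn,\ |x|\le R\sqrt n\}$.

**Lemma 3.3.** *Assume (2.7) and $x^\kappa\mathbb P(|\xi|>x)\to0$. Then for all $T,R,\varepsilon>0$,*
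$$\lim_{\delta\to0}\limsup_{n\to\infty}\mathbb P\Big\{\max_{\substack{z,z'\in W_n\\0<\rho(z,z')\le\delta\sqrt n}}\frac{|H(z)-H(z')|}{n^\beta\rho(z,z')^\gamma}>\varepsilon\Big\}=0.$$

*Proof.* An increment $H(z)-H(z')$ has the form $\sum a_i\xi_i$ with $|a_i|\le1$. Lemma A.1(ii) gives $\sum a_i^2\le C\rho(z,z')$. Lemma A.1(i) gives
$$\sum|a_i|^\kappa\le2\sum_{k,x}p^k(x)^6\le C\sum_k(k+1)^{-5/2}\le C.$$

We use the Fuk–Nagaev inequality [P, Lemma 2.3]. For independent centered $Y_i$ with $V=\sum\mathbb EY_i^2<\infty$, and for $\lambda>0$ and $K\ge1$, it gives
$$\mathbb P\Big\{\Big|\sum Y_i\Big|>\lambda\Big\}\le\sum\mathbb P\{|Y_i|\ge\lambda/K\}+2\,(eKV/\lambda^2)^K.$$
(Infinite sums follow by $L^2$ convergence.) Take $K=2/\beta$, and let $\tau(x)=\sup_{y\ge x}y^\kappa\mathbb P(|\xi|\ge y)$. The function $\tau$ is bounded and tends to zero. We obtain
$$\mathbb P\{|H(z)-H(z')|>\lambda\}\le C\lambda^{-\kappa}\tau(\lambda/K)+C\big(\rho(z,z')/\lambda^2\big)^K.\tag{3.5}$$

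For $j\ge0$, let $z_j$ be the point obtained by rounding the coordinates of $z$ down to the grid $4^j\mathbb Z^+\times2^j\mathbb Z$. Let $M_j$ be the maximum of $|H(z_j)-H(v)|$ over $z\in W_n$ and points $v$ of that grid with $\rho(z_j,v)\le5\cdot2^j$. Put $s_j=2^j/\sqrt n$. When $s_j\le1$, this maximum involves at most $Cs_j^{-3}$ pairs.

For $z\ne z'$ in $W_n$, let $J\ge0$ be minimal with $\rho(z,z')\le2^J$. Passing through $z_1,\dots,z_J,z'_J,\dots,z'_1$ gives
$$|H(z)-H(z')|\le2\sum_{j\le J}M_j.\tag{3.6}$$

Choose the thresholds
$$\lambda_j=\varepsilon\,n^\beta2^{\gamma j}\big(2^{-\beta j}+s_j^\beta\big).$$
The first summand gives $\lambda_j\ge\varepsilon(n2^{-j})^\beta$. The second gives $2^j/\lambda_j^2\le\varepsilon^{-2}s_j^{2\beta}$. By (3.5) and a union bound,
$$\mathbb P\{M_j>\lambda_j\}\le C_\varepsilon\Big[2^{-3j/2}\,\tau\big(\varepsilon(n2^{-j})^\beta/K\big)+s_j\Big].\tag{3.7}$$

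Sum this over all $j$ with $s_j\le2\delta\le1$. By dominated convergence, the first terms contribute $o(1)$ as $n\to\infty$. The second terms contribute at most $4C_\varepsilon\delta$.

If $M_j\le\lambda_j$ for all these $j$, then (3.6) is at most $C\varepsilon n^\beta\rho(z,z')^\gamma$ whenever $\rho(z,z')\le\delta\sqrt n$. Here $C$ depends only on $\gamma$. Since $\varepsilon$ is arbitrary, the lemma follows. ∎

**Lemma 3.4.** *If (2.8) holds and $B_n\Rightarrow\varsigma B$ at process level, then $\bar S_n$ is $0$-equicontinuous.*

*Proof.* Let $M\ge2R+2$. Choose a continuous $\chi$ with $\mathbf 1_{[-M,M]}\le\chi\le\mathbf 1_{[-M-1,M+1]}$, and put $f_n=\chi B_n$. For large $n$, $(t,r)\in Q$ and $|x|>M\sqrt n$, Lemma A.1(i) gives $p^{\lfloor nt\rfloor}(x-y_n(t,r))\le C\sqrt n/x^2$. Hence, by (2.8),
$$\mathbb E\sup_Q|\bar S_n-\mathbf Ef_n(U_n)|\le Cn^{1/4}\sum_{|x|>M\sqrt n}\frac{\mathbb E|\psi(x)|}{x^2}\le CM^{-1/2}.\tag{3.8}$$

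If $\rho(z,z')\le\delta$, then $\mathbf E|U_n(z)-U_n(z')|^2\le C(\delta^2+1/n)$. By Chebyshev's inequality,
$$|\mathbf Ef_n(U_n(z))-\mathbf Ef_n(U_n(z'))|\le\sup_{|r-r'|\le\sqrt\delta}|f_n(r)-f_n(r')|+C\|f_n\|_\infty\Big(\delta+\frac1{n\delta}\Big).$$
For fixed $M$, the right side tends to zero in probability as $n\to\infty$ and then $\delta\to0$. Let $M\to\infty$ in (3.8) to conclude. ∎

**Lemma 3.5.** *Suppose that*
$$n^{-\beta}\max_{1\le k\le n,\ 1\le x\le\sqrt n}|\eta_k(x+\lfloor kb\rfloor)|\to0\quad\text{in probability}.\tag{3.9}$$
*Then $x^\kappa\mathbb P(|\xi|>x)\to0$.*

*Proof.* Choose $M>0$ with $\mathbb P(|\xi|\le M)\ge3/4$. For $\lambda\ge3M$ and every real $a$,
$$\mathbb P\{|a+\xi-\xi'|>\lambda\}\ge\tfrac12\mathbb P\{|\xi|>3\lambda\}.$$
Indeed, if $|a|>\lambda+2M$, use the event $\{|\xi|,|\xi'|\le M\}$. Otherwise use the event $\{|\xi|>3\lambda,\ |\xi'|\le M\}$.

We have $\eta_k(y)=P\eta_{k-1}(y)+\xi_k(y)-\xi_k(y-1)$. Given the history up to time $k-1$, the variables $\eta_k(x+\lfloor kb\rfloor)$ with even $x$ are independent. So the probability that the left side of (3.9) is at most $1$ is bounded by
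$$\big(1-\tfrac12\mathbb P\{|\xi|>3n^\beta\}\big)^{n\lfloor\sqrt n/2\rfloor}.$$
This must tend to one. Hence $n^{3/2}\mathbb P\{|\xi|>3n^\beta\}\to0$, and monotonicity of the tail gives the claim. ∎

*Proof of Theorem 2.3(b).* Assume the two conditions. We have $\bar F_n(t,r)=n^{-1/4}H(\lfloor nt\rfloor,x)$ with $x=r\sqrt n+O(1)$. So Lemma 3.3 with $\gamma=0$ shows that $\bar F_n$ is $0$-equicontinuous. Lemma 3.4, (3.3) and part (a) now give process-level convergence.

Conversely, assume process-level convergence. Restricting to $t=0$ gives $B_n\Rightarrow\varsigma B$. Also
$$\bar h_n\Big(\frac kn,\frac x{\sqrt n}\Big)-\bar h_n\Big(\frac kn,\frac{x-1}{\sqrt n}\Big)=n^{-1/4}\big(\eta_k(x+\lfloor kb\rfloor)-\mu_0\big).$$
Thus $0$-equicontinuity implies (3.9) with $\beta=1/4$, and Lemma 3.5 gives (2.9). ∎

*Proof of Corollary 2.4.* In case (a) use Donsker's theorem. In case (c) use the theorem of Doukhan, Massart and Rio [DMR]: under the stated condition the covariances are absolutely summable, and the centered partial sums obey Donsker's invariance principle with variance $\varsigma^2$. In both cases (2.8) holds, and stationarity gives the two-sided convergence $B_n\Rightarrow\varsigma B$.

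In case (b), $\psi(y)-\psi(y')$ is a sum of i.i.d. copies of $\xi$ with coefficients $p^k(x-y)-p^k(x-y')$. These are bounded by $1$. By Lemma A.1(ii), their sum of squares is at most $C|y-y'|$ and is asymptotic to $|y-y'|/\sigma_1^2$. This gives $L^2$ convergence of (2.5) and the bound (2.8). By (3.4) it also gives finite-dimensional convergence of $B_n$, with $\varsigma=\sigma_\xi/\sigma_1$.

If (2.9) holds, then $\mathbb E\xi^4<\infty$ and $\mathbb E|\psi(y)-\psi(y')|^4\le C|y-y'|^2$. Kolmogorov's criterion then gives process-level convergence of $B_n$. In each case Theorem 2.3 finishes the proof. ∎

*Proof of Theorem 2.6.* By the Arzelà–Ascoli theorem, convergence in every $\mathcal C^\gamma(Q)$ is equivalent to finite-dimensional convergence together with $\gamma$-equicontinuity. The latter implies (3.9), so (2.10) is necessary by Lemma 3.5.

Assume (2.10). Lemma 3.3 gives $\gamma$-equicontinuity for pairs of grid points. For general points with $\rho(z,z')\le n^{-1/2}$, bilinearity bounds $|\hat h_n(z)-\hat h_n(z')|$ by $C\sqrt n\,\rho(z,z')$ times the largest increment between neighboring grid points. Here $\sqrt n\rho\le(\sqrt n\rho)^\gamma$. For $\rho(z,z')>n^{-1/2}$, move each point to a corner of its cell.

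This proves that $\hat h_n$ is $\gamma$-equicontinuous. Lemma 3.3 also gives $\sup_Q|\hat h_n-\bar F_n|\to0$ in probability, so Lemma 3.1 identifies the limit. ∎

**Remark 3.6.** Theorem 2.3 is false without any assumption such as (2.8). Take $w$ finitely supported, $\mu_0=\mu_1=0$ and $\xi=0$. For $J\in\{4,4^2,\dots\}$ define
$$M_1=1,\qquad q_j=\int_{M_j}^{M_j+1}\varphi_{\sigma_1^2},\qquad M_{j+1}=M_j+1+J/q_j^2.$$
Pick $j$ uniformly from $\{1,\dots,J\}$. Let $\psi_J$ equal $n_J^{1/4}/q_j$ on $[M_j\sqrt{n_J},(M_j+1)\sqrt{n_J}]$ and zero elsewhere, and put $h_0=\sum_J\psi_J$.

For each $N$ we have $\max_{|x|\le N}\psi_J\le\sqrt{N/J}$ unless $M_j\le N/\sqrt{n_J}<M_{j+1}$, which has probability at most $1/J$. Each $\psi_J$ is bounded, so $B_n\Rightarrow0$ at process level. But if $n_J$ grows fast enough, the central limit theorem gives $\bar h_{n_J}(1,0)\ge1/2$ for every $J$.

### 3.2.3 The critical tail

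*Proof of Theorem 2.5.* Put $\ell_n=n^{1/4}/\log n$. At each site $v=(j,x)$ with $j\ge1$, write the noise as $\xi_v'+I_v(\xi_v''-\xi_v')$ with all variables independent. Here $\xi'$ has the law of $\xi$ given $|\xi|\le\ell_n$, and $\xi''$ has the law of $\xi$ given $|\xi|>\ell_n$. The variable $I_v$ is Bernoulli with mean
$$q_n=\mathbb P(|\xi|>\ell_n)\le Cn^{-3/2}\log^6n.$$
Call $v$ *marked* if $I_v=1$. Sites at time zero are unmarked.

*Step 1: the small noise.* Let $\bar h_n'$ be the fluctuation process driven by $\xi'$. Since $|\mathbb E\xi'|\le C\ell_n^{-5}$, centering $\xi'$ changes $\bar h_n'$ by $O(n^{3/4}\ell_n^{-5})=o(1)$. The centered variable is $o(n^{1/4})$ and its variance tends to $\sigma_\xi^2$, so the proof of Lemma 3.1 applies.

Its function $\tau$, with $\kappa=6$, is bounded uniformly in $n$. For fixed $j$, the first term of (3.7) vanishes for large $n$. So the proof of Lemma 3.3 applies as well, and $\bar h_n'\Rightarrow Z$ at process level.

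*Step 2: the marked sites.* Let $V_n=\{(\lfloor nt\rfloor,y_n(t,r)):(t,r)\in Q\}$. Up to an error $O(n^{-1/4})$, both fluctuation processes are functions on $V_n$. Say that $z=(k,y)\in V_n$ is *near* $v=(j,x)$ if $0\le k-j\le n^{1/10}$ and $|x-y|\le n^{1/5}$.

If $k\ge j$ and $z$ is not near $v$, Lemma A.1(i) bounds $p^{k-j}(x-y)$ by $Cn^{-1/20}$. If $|x-jb|>(2R+2)\sqrt n$, it also gives the bound $C\sqrt n/(x-jb)^2$. Since $\mathbb E\,I_v|\xi_v''-\xi_v'|\le C\ell_n^{-5}$, the contribution of non-near pairs to $\bar h_n-\bar h_n'$ has expected supremum at most
$$Cn^{-1/4}\,n^{3/2-1/20}\,\ell_n^{-5}\to0.$$

With probability tending to one, the following three statements hold.

- No point of $V_n$ is near a marked site outside $V_n$, because $n^{6/5}q_n\to0$.
- No point of $V_n$ is near two marked sites, because $n^{3/2+3/5}q_n^2\to0$.
- At most $n^{2/5}$ points of $V_n$ are near a marked site, because their expected number is $O(n^{3/10}\log^6n)$.

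Write $o_P(1)$ for errors that tend to zero in probability, uniformly on $V_n$. If $z$ is near no marked site, then $\bar h_n(z)=\bar h_n'(z)+o_P(1)$. By the third statement, such points are asymptotically dense in $Q$. If $z$ is near a marked site $v$, equicontinuity of $\bar h_n'$ gives
$$\bar h_n(z)=\bar h_n'(v)+\vartheta\,n^{-1/4}\xi_v''+o_P(1),$$
where $\vartheta\in[0,1]$, and $\vartheta=1$ for $z=v$. Hence
$$\sup_Q\bar h_n=\max_{v\in V_n}\big(\bar h_n'(v)+n^{-1/4}I_v(\xi_v'')^+\big)+o_P(1).$$

*Step 3: the limit law.* Condition on $\bar h_n'$. On the event $\sup_Q\bar h_n'\le y-\delta$, and for large $n$, the last maximum is at most $y$ with probability
$$\prod_{v=(j,x)\in V_n,\ j\ge1}\Big(1-\mathbb P\{\xi>n^{1/4}(y-\bar h_n'(v))\}\Big)=\exp\Big(-c_+\int_Q(y-\bar h_n')^{-6}\Big)+o_P(1).$$
On the event $\sup_Q\bar h_n'>y+\delta$ this probability is zero. So for every $y$ that is not an atom of $\sup_QZ$, the distribution function of the maximum converges to
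$$\mathbb E\Big[\exp\Big(-c_+\int_Q(y-Z)^{-6}\Big);\ \sup_QZ<y\Big].$$
This is the distribution function of the stated limit. ∎

# Appendix A. Random walk estimates

Assumption (2.1) gives $|\phi(\theta)|<1$ for $0<|\theta|\le\pi$, and $\tilde\phi(\theta)=1-\sigma_1^2\theta^2/2+o(\theta^2)$. Consequently, on $[-\pi,\pi]$,
$$|\phi(\theta)|\le e^{-c\theta^2},\qquad|1-\tilde\phi(\theta)|\le C\theta^2,\qquad|\tilde\phi'(\theta)|\le C|\theta|.\tag{A.1}$$

**Lemma A.1.** *(i) $p^k(x)\le C(k+1)^{-1/2}$ and $(x-k\mu_1)^2p^k(x)\le C\sqrt k$.*

*(ii) For $m\ge0$ and $y\in\mathbb Z$,*
$$\sum_{k<m}\|p^k\|_2^2+\sum_{k\ge0}\sum_x\big(p^{k+m}(x-y)-p^k(x)\big)^2\le C\big(\sqrt m+|y+m\mu_1|\big).$$
*For $m=0$, the left side is asymptotic to $|y|/\sigma_1^2$ as $|y|\to\infty$.*

*(iii) For $k\ge1$,*
$$\|\nabla p^k\|_\infty\le C/k,\qquad ck^{-3/2}\le\|\nabla p^k\|_2^2\le Ck^{-3/2},\qquad\|\nabla p^k\|_1\le Ck^{-1/2}.$$

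*Proof.* (i) The first bound follows from Fourier inversion and (A.1). For the second, split the walk at time $\lfloor k/2\rfloor$. If $X_k=x$, one half deviates from its mean by at least $|x-k\mu_1|/2$. Apply Chebyshev's inequality to that half and the first bound to the other half.

(ii) The first sum is at most $C\sqrt m$ by (i). With $d=y+m\mu_1$, the second sum equals
$$\frac1{2\pi}\int_{-\pi}^\pi\frac{|e^{i\theta d}\tilde\phi(\theta)^m-1|^2}{1-|\phi(\theta)|^2}\,d\theta\le C\int_{\mathbb R}\frac{\min(1,m^2\theta^4)+\min(1,d^2\theta^2)}{\theta^2}\,d\theta\le C(\sqrt m+|d|).$$
For $m=0$, substitute $\theta=\zeta/|y|$. Then use dominated convergence and $\int_{\mathbb R}(1-\cos\zeta)\zeta^{-2}d\zeta=\pi$.

(iii) The Fourier transform of $\nabla p^k$ is $(1-e^{i\theta})\phi^k$. Inversion, Parseval's identity and (A.1) give the upper bounds in $\ell^\infty$ and $\ell^2$. For the lower bound, integrate over $|\theta|\le c/\sqrt k$, where $|\phi|^{2k}\ge1/2$. Finally,
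$$\sum_x(x-k\mu_1)^2\big(\nabla p^k(x)\big)^2=\frac1{2\pi}\int_{-\pi}^\pi\Big|\frac d{d\theta}\big[(1-e^{i\theta})\tilde\phi^k\big]\Big|^2d\theta\le Ck^{-1/2}.$$
The Cauchy–Schwarz inequality with weight $1+(x-k\mu_1)^2/k$ gives the $\ell^1$ bound. ∎

# Appendix B. A Remez-type inequality

**Lemma B.1.** *Let $1\le m\le T$. Let $f:\{0,\dots,T\}\to\mathbb R$ satisfy $|D^mf(t)|\le K$ for $0\le t\le T-m$.*

*(i) There is a polynomial $g$ of degree less than $m$ with $|f-g|\le\binom TmK$ on $\{0,\dots,T\}$.*

*(ii) If also $|f|\le K$ at $m$ points, then $|f|\le C^TK$ everywhere, with $C$ an absolute constant.*

*Proof.* Part (i) follows from Newton's formula
$$f(t)=\sum_{j<m}\binom tjD^jf(0)+\sum_{s=0}^{t-m}\binom{t-1-s}{m-1}D^mf(s),$$
since the coefficients of the last sum add up to $\binom tm$.

In (ii), $|g|\le2^{T+1}K$ at integers $t_1<\dots<t_m$, and $\prod_{j\ne i}|t_i-t_j|\ge(i-1)!\,(m-i)!$. Lagrange interpolation gives, on $[0,T]$,
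$$|g|\le2^{T+1}K\frac{(2T)^{m-1}}{(m-1)!}\le2^{T+1}e^{2T}K.$$
Together with (i), this proves (ii). ∎

The next proof follows the strategy of the upper bound in [BLMS]. A region on which the solution is bounded is enlarged repeatedly by polynomial interpolation.

**Proposition B.2.** *Let $w$ have finite support. There is $C_0>1$, depending only on $w$, with the following property. Let $n\ge1$ and $u_{t+1}=Pu_t$ for $t\ge-n$. Suppose $|u_t(x)|\le M$ at all but at most $n^2/C_0$ points of $[-n,C_0n]\times[-C_0n,C_0n]$. Then $|u_0(0)|\le C_0^nM$.*

*Proof.* Replace $u_t(x)$ by $u_t(x-k_-t)$, where $k_-=\min\operatorname{supp}w$. This affects only $C_0$. We may then assume that $w$ is supported in $\{0,\dots,L\}$, with $L\ge1$ and $w(0),w(L)>0$. Call $(t,x)$ *bad* if $|u_t(x)|>M$.

*Step 1: one enlargement.* Let $j\ge1$, $m=2Lj$ and $M'\ge M$. Suppose that $|u_0|\le M'$ on $[0,2Lm]$, and that $[0,2m]\times[-m,-1]$ contains fewer than $mj$ bad points. We claim that $|u_0|\le C^mM'$ on $[-m/2,0]$.

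For $-m\le x\le-1$ put $f_x(t)=w(0)^{-t}u_t(x)$. Then
$$D^mf_x(t)=w(0)^{-t-m}\,(P-w(0))^mP^tu_0(x).$$
The kernel of $P-w(0)$ is nonnegative, has mass at most one, and is supported in $\{1,\dots,L\}$. So for $0\le t\le m$ the right side involves $u_0$ only on $[0,2Lm]$, and $|D^mf_x(t)|\le w(0)^{-2m}M'$.

The interval $[-m,-m/2)$ consists of $j$ blocks of $L$ consecutive columns. One block contains fewer than $m$ bad points at times $0,\dots,2m$. By Lemma B.1(ii), $|u|\le C^mM'$ on this block at all these times. The identity
$$w(L)\,u_t(x+L)=u_{t+1}(x)-\sum_{l<L}w(l)\,u_t(x+l)$$
extends the bound by one column to the right. Each use costs one time step and a factor $2/w(L)$. At most $m$ uses prove the claim.

*Step 2: iteration.* Let $\mathcal B$ be the set of bad points in the given box, and put $\varepsilon_0=10^{-3}L^{-4}$. By the Hardy–Littlewood maximal inequality on $\mathbb Z^2$, all but at most $9|\mathcal B|/\varepsilon_0$ points $z$ satisfy
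$$\big|\mathcal B\cap(z+[-r,r]^2)\big|\le\varepsilon_0(2r+1)^2\quad\text{for all integers }r\ge0.\tag{B.1}$$
For large $C_0$ there are fewer than $n^2$ exceptions. So (B.1) holds at some $z=(t_0,x_0)\in[-n,-1]\times[Ln,Ln+n-1]$.

Define
$$\ell_0=4L^2,\qquad j_i=\lfloor\ell_i/(4L^2)\rfloor,\qquad m_i=2Lj_i,\qquad\ell_{i+1}=\ell_i+m_i/2.$$
Since $\varepsilon_0(2\ell_0+1)^2<1$, (B.1) gives $|u_{t_0}|\le M$ on $[x_0-\ell_0,x_0]$.

To extend a bound from $[x_0-\ell_i,x_0]$ to $[x_0-\ell_{i+1},x_0]$, apply Step 1 with origin $(t_0,x_0-\ell_i)$. Its first hypothesis holds because $2Lm_i\le\ell_i$. Its rectangle lies within distance $2\ell_i$ of $z$, so by (B.1) the number of bad points in it is at most
$$25\varepsilon_0\ell_i^2<\ell_i^2/(32L^3)\le m_ij_i.$$

Stop at the first $i$ with $\ell_i\ge(L+1)n$. For large $C_0$, every point used lies in the given box. The values $m_i$ used add up to at most $4(L+1)n$. Hence $|u_{t_0}|\le C^nM$ on $[0,Ln]$, and $u_0(0)$ is an average of these values. ∎
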